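# The sharp KL rate of tamed Langevin sampling, without third derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytras, Sabanis and Zhang proved that the tamed Langevin algorithm kTULA with step size $\lambda$ has Kullback–Leibler error $O(\lambda^{2-\epsilon})$. Lytras and Ntousis replaced the loss $\lambda^{-\epsilon}$ by a factor that grows with the number of steps. Both results assume a locally Lipschitz Hessian. We prove the bound $O(\lambda^2)$, uniformly in time, when only the gradient is locally Lipschitz. We also halve the dimension exponent and prove that the order $\lambda^2$ is optimal. Finally, a tamed rejection step brings the cost of KL accuracy $\delta$ down from $\delta^{-1/2}$ to $\mathrm{polylog}(1/\delta)$ on the same class of targets.

## 1. Results

### Setting

Let $\pi\propto e^{-\beta u}$ on $\mathbb R^d$, where $h=\nabla u$ is locally Lipschitz. For some $l\ge0$ and $K,a,b>0$, assume:

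* **(A1)** $|h(\theta)|\le K(1+|\theta|^{l+1})$, and $\|\nabla h(\theta)\|\le K(1+|\theta|^l)$ almost everywhere.
* **(A2)** $\langle h(\theta),\theta\rangle\ge a|\theta|^2-b$.

Fix $\epsilon_h\in(0,1/2]$ and put
$$m=(l+1)/\epsilon_h,\qquad p=m+l+1\ge 3l+3 .$$
With independent standard Gaussian vectors $\xi_n$, also independent of $\theta_0$, kTULA is
$$\theta_{n+1}=\theta_n-\lambda h_\lambda(\theta_n)+\sqrt{2\lambda/\beta}\,\xi_{n+1},\qquad h_\lambda(\theta)=a\theta+\frac{h(\theta)-a\theta}{(1+\lambda|\theta|^m)^{\epsilon_h}} .$$
Let $\mu_n$ be the law of $\theta_n$. Write
$$\mu(f)=\int f\,d\mu,\qquad I(\mu|\nu)=\mu\big(|\nabla\log\tfrac{d\mu}{d\nu}|^2\big),\qquad H^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2 .$$
We use the log-Sobolev inequality or the weaker Poincaré inequality, with a constant $\alpha>0$:

* **(LSI)** $\beta^{-1}I(\mu|\pi)\ge2\alpha\,\mathrm{KL}(\mu\|\pi)$ for all $\mu$.
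* **(PI)** $\beta^{-1}\pi(|\nabla f|^2)\ge\alpha\operatorname{Var}_\pi f$ for all $f$.

### Best previous results

Lytras, Sabanis and Zhang [1, Theorem 2.4] assume (A1), (A2) and (LSI). They also assume that $u\in C^3$ has a polynomially Lipschitz Hessian, and impose decay and smoothness conditions on the initial density. They prove, for $\epsilon>0$,
$$\mathrm{KL}(\mu_n\|\pi)\le e^{-\frac32\alpha\lambda n}\,\mathrm{KL}(\mu_0\|\pi)+C\,d^{2p+1}\lambda^{2-\epsilon_h-\epsilon(1-\epsilon_h/2)} .$$

The best later bound I know is due to Lytras and Ntousis [2, Corollary 1]. They take $\epsilon_h=1/2$, keep the polynomially Lipschitz Hessian, and add a one-sided Lipschitz condition on $h$. With $R_2$ the Rényi divergence, they obtain
$$\mathrm{KL}(\mu_n\|\pi)\le e^{-2\alpha\lambda n}R_2(\mu_0\|\pi)+\mathrm{poly}(d)\,\max(n\lambda,\log n)\,\lambda^2 .$$
Without a Lipschitz Hessian they treat a different, randomized scheme, in total variation and $W_2$. Ju, Li and Wang [3] obtain a near-sharp entropy bound for another taming.

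For globally Lipschitz gradients and the untamed algorithm, the standard KL bias is $O(\lambda)$ [4]. It improves to order $\lambda^2$ when the Hessian is Lipschitz [5]. Pedrotti and Whalley [6] recently proved a $W_2$ bias $O(\lambda)$ without a Lipschitz Hessian, for strongly convex targets; see also [7, 8]. For bounded drifts on a finite horizon, [9] gives order one in total variation up to a logarithm, under an integrability condition on the divergence.

### New results

**Theorem 1 (upper bound).** Assume (A1), (A2), $\mathbb E|\theta_0|^{2p}\le Kd^p$ and $0<\lambda\le\min\{1,1/(2a)\}$.

(a) Under (LSI), for every $\gamma\in(0,1)$ and $n\ge0$,
$$\boxed{\ \mathrm{KL}(\mu_n\|\pi)\le(1+\gamma)\,e^{-(2-\gamma)\alpha\lambda n}\,\mathrm{KL}(\mu_0\|\pi)+C\,d^{p}\lambda^2 .\ }$$

(b) Under (PI) alone, for every $n\ge1$,
$$\frac1n\sum_{k=1}^nH^2(\mu_k,\pi)\le C\,\frac{1+\mathrm{KL}(\mu_0\|\pi)}{\lambda n}+C\,d^p\lambda^2 .$$

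The constant $C$ depends only on $l,\epsilon_h,K,a,b,\beta,\alpha,\gamma$.

Part (a) has no loss in $\lambda$ and no growth in $n$. It needs no continuity of the Hessian, no one-sided Lipschitz condition and no smoothness of $\mu_0$. With $\gamma=1/4$, its transient term is smaller than that of [1] once $\alpha\lambda n\ge1$. The dimension exponents $p$ and $2p+1$ are compared with all other parameters fixed; I do not track the dependence on those parameters.

Pinsker's and Talagrand's inequalities turn (a) into a bias $O(\lambda)$ in total variation and $W_2$. If $\mathrm{KL}(\mu_0\|\pi)=\infty$, as for a deterministic start, apply the theorem from step one, where the divergence is finite. By the Lyapunov criterion of [10], (A1) and (A2) already imply (PI), with a constant that may depend on $d$.

**Theorem 2 (lower bound).** Assume (A1), (A2), (PI) and $\lambda\le\min\{1,1/(2a)\}$. Then kTULA has a unique invariant law $\pi^\lambda$, and $\liminf_n\mathrm{KL}(\mu_n\|\pi)\ge H^2(\pi^\lambda,\pi)$. Put
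$$f=\langle\theta,h\rangle-\frac d\beta,\qquad \kappa=\pi\Big(\tfrac12|h|^2+\epsilon_h|\theta|^m\big(\langle\theta,h\rangle-a|\theta|^2\big)\Big).$$
Then
$$\liminf_{\lambda\to0}\lambda^{-2}H^2(\pi^\lambda,\pi)\ge\frac{\kappa^2}{4\pi(f^2)} .$$

The number $\kappa$ is strictly decreasing in the taming parameter $a$. So for every admissible target, the order $\lambda^2$ is exact for all but at most one value of $a$.

For $u=|\theta|^2/2$, $\beta=1$ and $a=1/2$, we have $\pi(f^2)=2d$ and $\kappa\ge\frac12\epsilon_hd^{1+m/2}$. Hence the exponent $p$ in Theorem 1 cannot be lowered below $m+1=p-l$.

Theorem 2 shows that kTULA needs steps of size $O(\sqrt\delta)$ for its bias to be at most $\delta$. A different algorithm avoids this restriction.

**Theorem 3 (high accuracy).** Assume (A1), (A2) and (LSI). For $\delta\in(0,1/2]$, the algorithm of Section 7 outputs a sample whose law $\mu$ satisfies $\mathrm{KL}(\mu\|\pi)\le\delta$. It evaluates only $h$, and the expected number of evaluations is at most
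$$C\big(d\log(2d)+\log(1/\delta)\big)^{l+1}\log(2d/\delta),\qquad C=C(l,K,a,b,\beta,\alpha).$$

Theorem 1 is the main contribution. Theorem 3 is obtained by localizing two known tools: the proximal sampler [11, 12] and first-order rejection sampling [13].

### Method

We differentiate the entropy along the interpolated chain, as in [1, 4, 5], and add two ideas.

1. A Hellinger comparison with the reversible diffusion shows that the effective drift is essentially the heat-smoothed gradient. This replaces the Fisher information estimates that cause the loss in [1].
2. Without third derivatives, the heat-smoothed gradient can still differ from the gradient by $\sqrt\lambda$. We cancel this difference by adding a time-periodic corrector of size $\lambda$ to the entropy.

Correctors for discretization bias appear in [14], and in [6, 7] for Wasserstein estimates under strong convexity. Ours is an explicit Riemann-sum error for the heat semigroup and needs no contractivity.

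## 2. A general theorem

Put $\omega(x)=\sqrt d+|x|\ge1$. Let $\pi\propto e^{-V}$, let $\lambda\in(0,1]$, and consider
$$X^{(n+1)}=X^{(n)}-\lambda g(X^{(n)})+\sqrt{2\lambda}\,\xi_{n+1},$$
where $g$ is merely measurable. For some $l\ge0$, $p\ge3l+3$ and $K\ge1$, assume:

* **(V)** $\nabla V$ is locally Lipschitz, $|\nabla V|\le K\omega^{l+1}$, $\|\nabla^2V\|\le K\omega^l$ a.e., and $\langle x,\nabla V\rangle\ge|x|^2/K-Kd$.
* **(G)** $|g|\le K\min\{\omega^{l+1},\omega/\lambda\}$ and $|g-\nabla V|\le K\lambda\omega^p$.
* **(M)** $\sup_n\mathbb E\,\omega(X^{(n)})^{2p}\le Kd^p$.

**Theorem 4.** Under (V), (G) and (M), both conclusions of Theorem 1 hold for the laws of $X^{(n)}$, with $\beta=1$ and $C=C(l,p,K,\alpha,\gamma)$.

Throughout, $c$ and $C$ denote positive constants independent of $d,\lambda,n$, and $C_\varepsilon$ may also depend on $\varepsilon$.

**Proof that Theorem 4 implies Theorem 1.** Set $x=\sqrt\beta\,\theta$, $V(x)=\beta u(\theta)$ and $g(x)=\sqrt\beta\,h_\lambda(\theta)$. This preserves $\lambda$, $\alpha$, KL and $H$. Condition (V) follows from (A1) and (A2), with a new $K$.

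Write $h_\lambda=(1-\tau)a\theta+\tau h$, where $\tau=(1+\lambda|\theta|^m)^{-\epsilon_h}$. We have $0\le1-\tau\le\epsilon_h\lambda|\theta|^m$ and $\tau|\theta|^{l+1}\le\lambda^{-1/2}$. Therefore
$$|h_\lambda|\le a|\theta|+\min\{|h|,2K\lambda^{-1/2}\},\qquad |h-h_\lambda|\le\epsilon_h\lambda|\theta|^m|h-a\theta|,$$
which gives (G).

Also $\langle\theta,h_\lambda\rangle\ge a|\theta|^2-b$. Since $2a\lambda\le1$, the point $y=\theta-\lambda h_\lambda(\theta)$ satisfies
$$|y|^2\le(1-a\lambda)|\theta|^2+\lambda(2b+8K^2). \tag{1}$$
By convexity, $|y|^{2p}\le(1-a\lambda)|\theta|^{2p}+C\lambda$. Itô's formula and Young's inequality give
$$\mathbb E|y+\sqrt{2\lambda/\beta}\,\xi|^{2p}\le|y|^{2p}+C\lambda d\,(|y|^{2p-2}+d^{p-1})\le(1+\tfrac{a\lambda}2)|y|^{2p}+C\lambda d^p .$$
Thus $\mathbb E|\theta_{n+1}|^{2p}\le(1-a\lambda/2)\,\mathbb E|\theta_n|^{2p}+C\lambda d^p$, which gives (M). ∎

## 3. The effective drift during one step

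Sections 3–5 prove Theorem 4. Set
$$\mathcal E=\lambda^2d^p .$$
We use that $H$ is a metric, that it contracts under Markov kernels, and that $H^2\le\min\{2,\mathrm{KL}\}$. By Cauchy–Schwarz, for scalar or vector $f$,
$$|\mu(f)-\nu(f)|^2\le2H^2(\mu,\nu)\,(\mu+\nu)(|f|^2). \tag{2}$$

Let $P_tf(x)=\mathbb Ef(x+\sqrt2B_t)$ be the heat semigroup. Let $Q_t$ be the semigroup of the diffusion
$$dY_t=-\nabla V(Y_t)\,dt+\sqrt2\,dB_t ,$$
which is reversible for $\pi$. By (V), its generator $L$ satisfies $L|x|^k\le-c_k|x|^k+C_kd^{k/2}$ for $k\ge2$. So the diffusion does not explode, $\pi(\omega^k)\le C_kd^{k/2}$, and $Q_t\omega^k\le C_k\omega^k$ for $t\le1$.

**Lemma 5.** Let $t\le\lambda$. Let $Z_t$ be either $x-tg(x)+\sqrt2B_t$ or the diffusion started at $x$. For each $k\ge1$,
$$\|\omega(Z_t)\|_{L^k}\le C_k\omega(x),\qquad \|\nabla V(Z_t)-\nabla V(x)\|_{L^k}\le C_k\sqrt\lambda\,\omega(x)^{1+3l/2}.$$
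Moreover $|Q_t\nabla V-P_t\nabla V|\le C\lambda\omega^{2l+1}$.

*Proof.* The first bound follows from (G) or from the diffusion moments. In both cases the drift displacement $D=Z_t-x-\sqrt2B_t$ satisfies
$$\|D\|_{L^k}\le C_k\min\{\lambda\omega(x)^{l+1},\omega(x)\}\le C_k\sqrt\lambda\,\omega(x)^{1+l/2}.$$
By (V), $|\nabla V(y)-\nabla V(z)|\le C(\omega(y)+\omega(z))^l|y-z|$. Apply this and Hölder's inequality to the pairs $(Z_t,x)$ and $(Z_t,x+\sqrt2B_t)$. ∎

Fix one step of the chain and call its starting point $X_0$. For $0\le t\le\lambda$ put
$$X_t=X_0-tg(X_0)+\sqrt2B_t,\qquad \rho_t=\mathrm{Law}(X_t),\qquad H_t=H(\rho_t,\pi),\qquad D_t=\mathrm{KL}(\rho_t\|\pi).$$
By (M), all constants below are the same for every step.

Lemma 5 gives $(\rho_t+\pi)(\omega^{2p})\le Cd^p$. Together with (2), this yields a rule we use repeatedly:
$$|f|\le C\lambda\omega^p\ \Longrightarrow\ (\rho_t+\pi)(|f|^2)\le C\mathcal E\quad\text{and}\quad|(\rho_t-\pi)(f)|\le\varepsilon H_t^2+C_\varepsilon\mathcal E. \tag{3}$$
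Lemma 5 and (G) also give
$$\mathbb E|g(X_0)-\nabla V(X_t)|^2\le C(\mathcal E+\lambda d^{1+3l/2}). \tag{4}$$

The standard Girsanov entropy inequality gives, for $0\le s\le t\le\lambda$,
$$\mathrm{KL}\big(\mathrm{Law}(X_s,X_t)\,\big\|\,\rho_s(dx)Q_{t-s}(x,dy)\big)\le\frac14\int_s^t\mathbb E|g(X_0)-\nabla V(X_r)|^2dr\le C\mathcal E. \tag{5}$$
No Novikov condition is needed. One switches off the drift difference when its squared time integral reaches a given level, lets the level tend to infinity, and uses lower semicontinuity of KL.

Since $\pi Q_{t-s}=\pi$, (5) implies
$$H_t\le H_s+C\sqrt{\mathcal E}\qquad(s\le t). \tag{6}$$

Define the effective drift $\hat g_t(y)=\mathbb E[g(X_0)\mid X_t=y]$.

**Lemma 6.** For every $\varepsilon>0$ and $0<t\le\lambda$,
$$\rho_t\big(|\hat g_t-P_t\nabla V|^2\big)\le\varepsilon H_0^2+C_\varepsilon\mathcal E .$$

*Proof.* Let $\nu_y$ be the law of $X_0$ given $X_t=y$, and put $\chi(y)=H^2(\nu_y,Q_t(y,\cdot))\le2$. Consider the four measures
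$$\rho_t(dy)\nu_y(dx),\qquad \rho_0(dx)Q_t(x,dy),\qquad \pi(dx)Q_t(x,dy)=\pi(dy)Q_t(y,dx),\qquad \rho_t(dy)Q_t(y,dx).$$
The Hellinger distances between consecutive measures are at most $C\sqrt{\mathcal E}$ (by (5)), $H_0$ and $H_t$. The squared distance between the first and the last is $\rho_t(\chi)$. With (6), this gives
$$\rho_t(\chi)\le8H_0^2+C\mathcal E .$$

Let
$$v(y)=\int|\nabla V(x)-\nabla V(y)|^2\,\big(\nu_y(dx)+Q_t(y,dx)\big).$$
By Jensen's inequality, Lemma 5 and $4+6l\le2p$,
$$\rho_t(v^2)\le C\lambda^2(\rho_0+\rho_t)(\omega^{4+6l})\le C\mathcal E.$$
Apply (2) to the function $\nabla V-\nabla V(y)$, and use $\chi^2\le2\chi$:
$$|\nu_y(\nabla V)-Q_t\nabla V(y)|^2\le2\chi v\le\tfrac\varepsilon2\chi^2+\tfrac2\varepsilon v^2\le\varepsilon\chi+\tfrac2\varepsilon v^2 .$$
The $\rho_t$-integral of the right side is at most $8\varepsilon H_0^2+C_\varepsilon\mathcal E$.

Replacing $\nu_y(\nabla V)$ by $\hat g_t(y)$ costs $C\mathcal E$ in squared $L^2(\rho_t)$ norm, by (G). Replacing $Q_t\nabla V$ by $P_t\nabla V$ costs the same, by Lemma 5. Rescale $\varepsilon$. ∎

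## 4. The periodic corrector

For a vector field $G$, write $\operatorname{div}_\pi G=\operatorname{div}G-\langle\nabla V,G\rangle$. Matrix norms are operator norms, and the divergence of a matrix is taken row by row.

**Lemma 7.** Suppose $\lambda\sqrt d\le1$. There are functions $w_t,q_t$ and vector fields $G_t,j_t$, with $w_t$ continuous in $t\in[0,\lambda]$ and $w_\lambda=w_0$, such that for $0<t\le\lambda$
$$\partial_tw_t=\operatorname{div}_\pi G_t+q_t\quad\text{a.e.},\qquad G_t=\nabla w_t+\nabla V-P_t\nabla V+j_t. \tag{7}$$
For these $t$, the function $w_t$ is $C^1$, the field $G_t$ is locally Lipschitz, and
$$|w_t|\le C\lambda\omega^{l+3},\quad|\nabla w_t|\le C\sqrt\lambda\,\omega^{l+3/2},\quad|G_t|\le C\sqrt\lambda\,\omega^{2l+3/2},\quad|q_t|+|j_t|\le C\lambda\omega^{3l+3}. \tag{8}$$

*Proof.* **Step 1: heat estimates.** Let $M_r=P_r\nabla^2V=\nabla^2P_rV$ for $0<r\le3$. For a standard Gaussian $\zeta$, differentiating the heat kernel gives
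$$\Delta P_rf(x)=\frac{\mathbb E[(|\zeta|^2-d)f(x+\sqrt{2r}\zeta)]}{2r},\qquad \operatorname{div}M_r(x)=\frac{\mathbb E[\nabla^2V(x+\sqrt{2r}\zeta)\,\zeta]}{\sqrt{2r}} .$$
Since $\operatorname{Var}|\zeta|^2=2d$, a bound $\|f\|\le\omega^l$ implies $\|\Delta P_rf\|\le C(\sqrt d/r)\,\omega^l$. Now use
$$\partial_rP_r=\Delta P_r,\qquad \partial_r^2P_r=(\Delta P_{r/2})^2,\qquad \partial_r\operatorname{div}M_r=\Delta P_{r/2}\operatorname{div}M_{r/2}.$$
These give
$$\|\partial_r^iM_r\|\le C\Big(\frac{\sqrt d}r\Big)^i\omega^l\quad(i=0,1,2),\qquad|\partial_r^i\operatorname{div}M_r|\le C\Big(\frac{\sqrt d}r\Big)^i\sqrt{\frac dr}\,\omega^l\quad(i=0,1). \tag{9}$$

**Step 2: a Riemann-sum error.** Let $N=\lceil1/\lambda\rceil$ and $T=N\lambda\in[1,2]$. Define
$$A_t=\int_0^{T+t}M_r\,dr-tM_t-\lambda\sum_{k=1}^NM_{t+k\lambda},$$
where $tM_t=0$ at $t=0$. This is the error of the right-endpoint rule for the partition $0,t,t+\lambda,\dots,t+T$. We claim that
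$$\|A_t\|\le C\lambda\sqrt d\,\omega^l,\qquad|\operatorname{div}A_t|\le C\sqrt\lambda\,d^{3/4}\omega^l. \tag{10}$$

Split the interval at $\sigma=t+\lceil\sqrt d\,\rceil\lambda\in[\lambda\sqrt d,3\lambda\sqrt d]$. This is a partition point because $\sqrt d\le1/\lambda$.

The cells in $[0,\sigma]$ contribute at most $C\sigma\omega^l$ to $A_t$. They contribute at most $C\sqrt{\sigma d}\,\omega^l$ to $\operatorname{div}A_t$, because a right-endpoint sum of $r^{-1/2}$ is at most its integral.

On $[\sigma,T+t]$, the right-endpoint sum differs from the trapezoidal sum by $\frac\lambda2(M_{T+t}-M_\sigma)$. The trapezoidal error is at most $\frac{\lambda^2}8\int_\sigma^{T+t}\|\partial_r^2M_r\|\,dr$. So these cells contribute at most $C(\lambda+\lambda^2d/\sigma)\,\omega^l$ to $A_t$. Their contribution to $\operatorname{div}A_t$ is at most
$$\lambda\int_\sigma^{T+t}|\partial_r\operatorname{div}M_r|\,dr\le C\lambda d\,\sigma^{-1/2}\omega^l .$$
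This proves (10).

**Step 3: making it periodic.** The sums telescope, so
$$J:=\frac{A_\lambda-A_0}\lambda=\frac1\lambda\int_T^{T+\lambda}(M_r-M_{T+\lambda})\,dr .$$
As $T\ge1$, (9) gives $\|J\|\le C\lambda\sqrt d\,\omega^l$ and $|\operatorname{div}J|\le C\lambda d\,\omega^l$. Set
$$w_t=\operatorname{tr}(A_t-tJ).$$
Then $w_\lambda=w_0$. All our matrices are Hessians, so $\nabla\operatorname{tr}=\operatorname{div}$ on them. In particular $\nabla w_t=\operatorname{div}A_t-t\operatorname{div}J$.

**Step 4: the equation.** Put $\tilde A_t=A_t-\int_0^tM_r\,dr$. For $t>0$ it is smooth in $x$, and by (9) it also satisfies (10). Since $\partial_rM_r=\Delta M_r$,
$$\partial_tA_t=M_{T+t}-M_t-t\Delta M_t-\lambda\sum_{k=1}^N\Delta M_{t+k\lambda}=\Delta\tilde A_t .$$
Hence $\partial_tw_t=\operatorname{div}\operatorname{div}\tilde A_t-\operatorname{tr}J$. Define
$$G_t=\operatorname{div}\tilde A_t+\tilde A_t\nabla V,\qquad j_t=\tilde A_t\nabla V+t\operatorname{div}J,$$
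$$q_t=\langle\nabla V,\tilde A_t\nabla V\rangle-\operatorname{tr}(\tilde A_t\nabla^2V)-\operatorname{tr}J .$$
In $\operatorname{div}_\pi G_t$ the two terms $\pm\langle\nabla V,\operatorname{div}\tilde A_t\rangle$ cancel, leaving
$$\operatorname{div}_\pi G_t=\operatorname{div}\operatorname{div}\tilde A_t+\operatorname{tr}(\tilde A_t\nabla^2V)-\langle\nabla V,\tilde A_t\nabla V\rangle .$$
This proves the first identity in (7). The second follows from
$$\operatorname{div}(A_t-\tilde A_t)=\int_0^t\Delta P_r\nabla V\,dr=P_t\nabla V-\nabla V .$$

Finally, (8) follows from (10), (V) and the bounds on $J$. Here we use $|\operatorname{tr}A|\le d\|A\|$, $\sqrt d\le\omega$, and $\lambda\sqrt d\le\sqrt\lambda\,d^{1/4}$. ∎

## 5. Proof of Theorem 4

We may assume that the initial divergence is finite. By (5) and the chain rule, $D_t\le D_0+O(t)$. So the divergence stays finite at every step, and by lower semicontinuity $D_t$ is continuous at $t=0$.

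### The modified entropy

Take $w_t$ from Lemma 7 if $\lambda\sqrt d\le1$, and take $w_t=0$ otherwise. Define
$$F_t=D_t+(\rho_t-\pi)(w_t)+\tfrac12\pi(w_t^2),\qquad s_t=\nabla\log\frac{\rho_t}\pi,\qquad S_t=s_t+\nabla w_t .$$
Because $w_\lambda=w_0$, the value of $F$ at the end of one step equals its value at the start of the next. By (3),
$$|F_t-D_t|\le\varepsilon D_t+C_\varepsilon\mathcal E. \tag{11}$$
We claim that for every $\varepsilon\in(0,1/2]$ and almost every $t$,
$$F_t'\le-(1-\varepsilon)\rho_t(|S_t|^2)+\varepsilon(H_0^2+H_t^2)+C_\varepsilon\mathcal E. \tag{12}$$

Put $e_t=\hat g_t-\nabla V$. For $t>0$, the density $\rho_t$ is a mixture of Gaussians with covariance $2tI$. Differentiating it gives $\partial_t\rho_t=\operatorname{div}(\rho_t(s_t+e_t))$.

This density is smooth, positive and at most $t^{-d/2}$, and $\rho_t(|\nabla\log\rho_t|^2)\le d/(2t)$. Together with the moment bounds, this bounds $s_t,e_t,\log(\rho_t/\pi),w_t,\nabla w_t$ and $G_t$ in $L^2(\rho_t)$, locally uniformly in $t\in(0,\lambda]$. The integrations by parts below are therefore justified by a spatial cutoff at radius $R$, whose error terms are $O(1/R)$.

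Suppose first that $\lambda\sqrt d>1$. Then $F_t'=-\rho_t(\langle s_t,s_t+e_t\rangle)$. By (4),
$$\rho_t(|e_t|^2)\le C(\mathcal E+\lambda^2d^{3(l+1)/2})\le C\mathcal E,$$
and (12) follows from Young's inequality.

Now suppose that $\lambda\sqrt d\le1$. Dropping the subscript $t$ and using (7),
$$\begin{aligned}
D'&=-\rho(\langle s,s+e\rangle),\\
(\rho(w))'&=-\rho(\langle\nabla w,s+e\rangle)-\rho(\langle s,G\rangle)+\rho(q),\\
(\pi(w))'&=\pi(q),\\
\tfrac12(\pi(w^2))'&=-\pi(\langle\nabla w,G\rangle)+\pi(wq).
\end{aligned}$$
The second identity in (7) says that $s+e+G=S+(\hat g-P_t\nabla V)+j$. Combining the four lines gives
$$F'=-\rho(|S|^2)-\rho\big(\langle S,\hat g-P_t\nabla V+j\rangle\big)+(\rho-\pi)\big(q+\langle\nabla w,G\rangle\big)+\pi(wq).$$
By (8), each of $w$, $q$, $j$ and $\langle\nabla w,G\rangle$ is bounded by $C\lambda\omega^p$. So (3) bounds the last two terms by $\varepsilon H_t^2+C_\varepsilon\mathcal E$. For the second term, use Young's inequality, Lemma 6 with $\varepsilon^2$ in place of $\varepsilon$, and (3) for $j$. This proves (12).

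### Coercivity

The measure $e^{-w_t}\pi$ need not be finite, so we truncate. Let $\bar w$ be $w_t$ clipped to $[-\varepsilon,\varepsilon]$, and let $\bar\pi\propto e^{-\bar w}\pi$. By (8), almost everywhere,
$$|\nabla w_t-\nabla\bar w|^2\le\varepsilon^{-1}|w_t|\,|\nabla w_t|^2\le C_\varepsilon\lambda^2\omega^{3l+6}.$$
Since $3l+6\le2p$, it follows that
$$\rho_t(|S_t|^2)\ge(1-\varepsilon)I(\rho_t|\bar\pi)-C_\varepsilon\mathcal E. \tag{13}$$
By the Holley–Stroock perturbation principle [15], $\bar\pi$ inherits (LSI) or (PI) from $\pi$, with constant $\alpha e^{-2\varepsilon}$.

### Proof of (a)

By Jensen's inequality and (3),
$$\mathrm{KL}(\rho_t\|\bar\pi)=D_t+\rho_t(\bar w)+\log\pi(e^{-\bar w})\ge D_t+(\rho_t-\pi)(\bar w)\ge(1-\varepsilon)D_t-C_\varepsilon\mathcal E .$$
Combining this with (12), (13) and (LSI) for $\bar\pi$ gives
$$F_t'\le-\big(2\alpha(1-\varepsilon)^3e^{-2\varepsilon}-\varepsilon\big)D_t+\varepsilon D_0+C_\varepsilon\mathcal E .$$

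Let $\Phi_t=F_t+C_\varepsilon\mathcal E$, with the constant from (11). Then
$$(1-\varepsilon)D_t\le\Phi_t\le(1+\varepsilon)D_t+2C_\varepsilon\mathcal E .$$
For small $\varepsilon$ we therefore have $\Phi_t'\le-c_1\Phi_t+c_2\Phi_0+C_\varepsilon\mathcal E$. Here $0<c_1<2\alpha$, and $c_1\to2\alpha$, $c_2\to0$ as $\varepsilon\to0$. Grönwall's inequality and $\lambda\le1$ give
$$\Phi_\lambda\le(e^{-c_1\lambda}+c_2\lambda)\Phi_0+C_\varepsilon\lambda\mathcal E\le e^{-(c_1-c_2e^{2\alpha})\lambda}\Phi_0+C_\varepsilon\lambda\mathcal E .$$
Choose $\varepsilon$ so that $c_1-c_2e^{2\alpha}\ge(2-\gamma)\alpha$ and $(1+\varepsilon)/(1-\varepsilon)\le1+\gamma$. Iterating over $n$ steps and summing the geometric series proves (a).

### Proof of (b)

Use (13) with $\varepsilon=1/2$, and let $\varphi=d\rho_t/d\bar\pi$. The Poincaré inequality gives
$$I(\rho_t|\bar\pi)=4\bar\pi(|\nabla\sqrt\varphi|^2)\ge\frac{4\alpha}e\big(1-\bar\pi(\sqrt\varphi)^2\big)\ge\frac{2\alpha}eH^2(\rho_t,\bar\pi).$$
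Also
$$H^2(\pi,\bar\pi)\le\mathrm{KL}(\pi\|\bar\pi)\le\pi(\bar w+e^{-\bar w}-1)\le\pi(\bar w^2)\le C\mathcal E .$$
Hence $\rho_t(|S_t|^2)\ge cH_t^2-C\mathcal E$.

Insert this in (12) with a small $\varepsilon$, and use $H_\lambda^2\le2H_t^2+C\mathcal E$ from (6). For some $c'>0$,
$$F_t'\le-2c'H_\lambda^2+c'H_0^2+C\mathcal E .$$
Integrate over $n$ steps and use (11):
$$c'\lambda\sum_{k=1}^nH^2(\mu_k,\pi)\le C\big(\mathrm{KL}(\mu_0\|\pi)+\mathcal E\big)+Cn\lambda\mathcal E .$$
This proves (b) when $\mathcal E\le1$. When $\mathcal E>1$, (b) follows from $H^2\le2$. ∎

## 6. Proof of Theorem 2

In this section $d$ is fixed and constants may depend on it.

By (1), the chain satisfies a geometric drift condition for $|\theta|^2$. Its transition density is continuous and positive, so every ball satisfies a minorization condition. Under these two conditions, Harris's theorem [16] gives a unique invariant law $\pi^\lambda$, and $\mu_n\to\pi^\lambda$ in total variation. Since $H^2\le\mathrm{KL}$, the first assertion follows.

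Apply (M) and Theorem 1(b) from a Gaussian start and let $n\to\infty$. This gives
$$\pi^\lambda(|\theta|^{2p})\le C,\qquad H^2(\pi^\lambda,\pi)\le C\lambda^2 .$$
As $p+1<2p$, Hölder's inequality yields
$$\int(1+|\theta|^{p+1})\,d|\pi^\lambda-\pi|\to0\qquad(\lambda\to0). \tag{14}$$

Stationarity of the second moment reads
$$\pi^\lambda(\langle\theta,h_\lambda\rangle)=\frac d\beta+\frac\lambda2\pi^\lambda(|h_\lambda|^2).$$
Equivalently, $\pi^\lambda(f)=\lambda\,\pi^\lambda(\psi_\lambda)$, where
$$\psi_\lambda=\tfrac12|h_\lambda|^2+\lambda^{-1}\langle\theta,h-h_\lambda\rangle .$$
As $\lambda\to0$, the function $\psi_\lambda$ converges pointwise to the integrand defining $\kappa$. Both $|\psi_\lambda|$ and $f^2$ are at most $C(1+|\theta|^{p+1})$. By (14) and dominated convergence,
$$\pi^\lambda(f)/\lambda\to\kappa,\qquad\pi^\lambda(f^2)\to\pi(f^2).$$
Integration by parts gives $\pi(f)=0$, and (A2) gives $\pi(f^2)>0$. Finally, by (2),
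$$H^2(\pi^\lambda,\pi)\ge\frac{\pi^\lambda(f)^2}{2(\pi^\lambda+\pi)(f^2)}=\Big(\frac{\kappa^2}{4\pi(f^2)}+o(1)\Big)\lambda^2 .\qquad∎$$

## 7. Proof of Theorem 3

Rescale as in Section 2, so that $\pi\propto e^{-V}$, and normalize $V(0)=0$. Integrating (A1) and (A2) along rays gives
$$c|x|^2-C\le V(x)\le C(1+|x|^{l+2}). \tag{15}$$
In particular $e^{-Cd\log(2d)}\le\int e^{-V}\le e^{Cd}$. For the lower bound, integrate over the cube $[0,d^{-1/2}]^d$.

### The algorithm

Take $R^2\ge2d\log(2d)$ and $\lambda=c_0R^{-2l-2}$, where $c_0$ is a small constant. Start from the uniform law $\mu_0$ on $[0,d^{-1/2}]^d$. One step from $x$ is as follows.

1. Draw $y\sim N(x,\lambda I)$. If $|y|>R$, replace $y$ by $0$.
2. Independently draw $z\sim\phi_y:=N(y-\lambda\nabla V(y),\lambda I)$, a count $\mathsf N\sim\mathrm{Poisson}(2)$, and $U_1,\dots,U_{\mathsf N}$ uniform on $[0,1]$.
3. Let $W_i$ be $\langle\nabla V(y+U_i(z-y))-\nabla V(y),z-y\rangle$ clipped to $[-1,1]$. Output $z$ with probability $\prod_{i\le \mathsf N}\frac{1-W_i}2$. Otherwise return to 2.

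The Poisson product is the first-order rejection device of [13]. Put $\bar\Psi(z)=\mathbb E[W_1\mid y,z]\in[-1,1]$. Given $z$, the acceptance probability is $e^{-1-\bar\Psi(z)}\ge e^{-2}$. So a step uses at most $1+2e^2$ gradients in expectation. Given $y$, its output law is $k_y\propto e^{-\bar\Psi}\phi_y$, and $k_y\le e^2\phi_y$. Let $\mu_n$ now denote the law after $n$ steps of this algorithm.

### Comparison with the proximal sampler

The exact proximal sampler omits the replacement in step 1 and then draws from
$$\pi_y(dz)\propto e^{-V(z)-|z-y|^2/(2\lambda)}dz\propto e^{-\Psi(z)}\phi_y(dz),\qquad\Psi(z)=V(z)-V(y)-\langle\nabla V(y),z-y\rangle .$$
It preserves $\pi$. Under (LSI), its laws $\mu_n^*$ satisfy [12, Theorem 3]
$$\mathrm{KL}(\mu_n^*\|\pi)\le(1+\alpha\lambda)^{-2n}\,\mathrm{KL}(\mu_0\|\pi). \tag{16}$$

Let $|y|\le R$ and $r=c_1R^{-l/2}$. By (A1), for small $c_1$ no clipping occurs when $|z-y|\le r$. So $\bar\Psi=\Psi$ on that ball. By (15), as measures on all of $\mathbb R^d$,
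$$e^{-\Psi}\phi_y\le e^{V(y)-V}N(y,\lambda I)\le e^{CR^{l+2}}N(y,\lambda I).$$
We have $r^2/\lambda=(c_1^2/c_0)R^{l+2}$, and $\lambda|\nabla V(y)|\le r/2$ for small $c_0$. Use the Gaussian tail bound $\mathbb P(|\zeta|>s)\le2^{d/2}e^{-s^2/4}$ and $d\le R^2$. For $c_0$ small enough,
$$\int|e^{-\Psi}-e^{-\bar\Psi}|\,d\phi_y\le(e^{CR^{l+2}}+e)\,2^{d/2}e^{-r^2/(16\lambda)}\le e^{-R^2}.$$
Since $\phi_y(e^{-\bar\Psi})\ge e^{-1}$, this gives $\|k_y-\pi_y\|_1\le2e^{1-R^2}$.

By (15), $\mu_0\le e^{Cd\log(2d)}\pi$, and every $\mu_k^*$ satisfies the same bound. So (15) also shows that, at each step of the exact chain, $|y|>R$ has probability at most $e^{Cd\log(2d)-cR^2}$.

Couple the two chains until they first disagree. Together with (16), Pinsker's inequality and $\mathrm{KL}(\mu_0\|\pi)\le CR^2$, this gives
$$\|\mu_n-\pi\|_1\le n\,e^{Cd\log(2d)-cR^2}+CR\,(1+\alpha\lambda)^{-n}. \tag{17}$$

### From total variation to KL

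For $n\ge1$, the bound $k_y\le e^2\phi_y$ shows that $\mu_n$ has density at most $e^2\lambda^{-d/2}$. It also gives $\mu_n(|x|^k)\le C_kR^k$, and $\pi$ obeys the same moment bounds. Thus $\varphi=d\mu_n/d\pi$ satisfies
$$\max\{1,\log\varphi\}\le\Lambda:=C(R^3+|x|^{l+2}).$$
Since $\varphi\log\varphi-\varphi+1\le|\varphi-1|\max\{1,\log\varphi\}$, Cauchy–Schwarz gives
$$\mathrm{KL}(\mu_n\|\pi)\le\int\Lambda\,d|\mu_n-\pi|\le CR^{l+3}\,\|\mu_n-\pi\|_1^{1/2}. \tag{18}$$

Take
$$n=\lceil C_1\lambda^{-1}\log(R/\delta)\rceil,\qquad R^2=C_2\big(d\log(2d)+\log(1/\delta)\big),$$
choosing first $C_1$ and then $C_2$ large. Then (17) and (18) give $\mathrm{KL}(\mu_n\|\pi)\le\delta$. The expected cost is $O(n)=O(R^{2l+2}\log(2d/\delta))$, as claimed. ∎

## References

1. I. Lytras, S. Sabanis, Y. Zhang. *kTULA: A Langevin sampling algorithm with improved KL bounds under super-linear log-gradients.* arXiv:2506.04878.
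2. I. Lytras, A. Ntousis. *Error estimates for tamed Euler and randomized Euler schemes for SDEs with locally Lipschitz drift with applications to non-logconcave sampling and optimization.* arXiv:2605.24937.
3. Z. Ju, L. Li, Y. Wang. *A modified tamed scheme for stochastic differential equations with superlinear drifts.* arXiv:2507.09475.
4. S. Vempala, A. Wibisono. *Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices.* NeurIPS 2019.
5. W. Mou, N. Flammarion, M. Wainwright, P. Bartlett. *Improved bounds for discretization of Langevin diffusions: near-optimal rates without convexity.* Bernoulli 28 (2022).
6. F. Pedrotti, P. A. Whalley. *Wasserstein mixing time of the unadjusted Langevin algorithm.* arXiv:2608.02430.
7. F. Chen, S. Chewi, J. Lu, M. S. Zhang. *Sharp dimensional analysis of midpoint methods for Langevin sampling.* arXiv:2610.06308.
8. Y. Xin, Z. Zhang. *Near-linear accuracy bounds for Moreau–Yosida unadjusted Langevin sampling.* arXiv:2609.40193.
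9. O. Bencheikh, B. Jourdain. *Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise.* arXiv:2005.09354.
10. D. Bakry, F. Barthe, P. Cattiaux, A. Guillin. *A simple proof of the Poincaré inequality for a large class of probability measures.* Electron. Commun. Probab. 13 (2008).
11. Y. T. Lee, R. Shen, K. Tian. *Structured logconcave sampling with a restricted Gaussian oracle.* COLT 2021.
12. Y. Chen, S. Chewi, A. Salim, A. Wibisono. *Improved analysis for a proximal algorithm for sampling.* COLT 2022.
13. F. Chen, S. Chewi, C. Daskalakis, A. Rakhlin. *High-accuracy sampling for diffusion models and log-concave distributions.* arXiv:2602.01338.
14. J. Mattingly, A. Stuart, M. Tretyakov. *Convergence of numerical time-averaging and stationary measures via Poisson equations.* SIAM J. Numer. Anal. 48 (2010).
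15. R. Holley, D. Stroock. *Logarithmic Sobolev inequalities and stochastic Ising models.* J. Stat. Phys. 46 (1987).
16. M. Hairer, J. Mattingly. *Yet another look at Harris' ergodic theorem for Markov chains.* Seminar on Stochastic Analysis, Random Fields and Applications VI (2011).
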